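\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stm}[1]{\bigskip\noindent{\bf #1}\hspace{0.3cm}}
\newcommand{\pf}{\medskip\noindent{\it Proof.}\hspace{0.3cm}}

\begin{document}
\begin{center}
{\bf\Large On Milovanov's Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{INTRODUCTION}

Let $k$ be an algebraically closed field of characteristic zero and $L$ a
finite-dimensional Lie algebra over $k$, of index $i(L)$. A Poisson
commutative subalgebra of the symmetric algebra $S(L)$ has transcendence
degree at most
$$c(L)=\tfrac12(\dim L+i(L)).$$
A set of $c(L)$ algebraically independent, pairwise commuting elements is
called a complete family. Such families were constructed by Vergne [V] for
nilpotent $L$, by Mishchenko and Fomenko [MF] for semisimple $L$, and by
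Sadetov [S] in general. A complete family of linear elements is a basis of a
commutative polarization (CP). Elashvili and Ooms [EO] showed that CP's are
common, although some nilpotent Lie algebras have none. In 1999 Milovanov [M]
proposed that one more degree is always enough (see [O1, Conjecture 30]):
\begin{quote}
{\it Every solvable Lie algebra has a complete family consisting of
polynomials of degree at most two.}
\end{quote}
Korotkevich [K] checked this for a number of Lie algebras of low dimension.
Ooms proved it for all complex nilpotent Lie algebras of dimension at most
seven [O1], for the filiform ones of dimension at most eight, and for the
filiform series $L_n,Q_n,R_n,W_n$ [O2, Corollary 9.3 and Theorem 8.6]. We show
that the conjecture is false, and that it remains false if two is replaced by
any other bound.

\medskip
The smallest counterexample we give has dimension nine. It is spanned by
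elements $x_i,z_i$, $i\in\mathbb Z/5$, where the $z_i$ are central and
$$[x_i,x_{i+1}]=z_i,\qquad [x_i,x_{i+2}]=0,\qquad z_0+z_1+z_2+z_3+z_4=0.$$
Every complete family of this Lie algebra has a member of degree at least three
(Theorem 3.1). Among two-step nilpotent Lie algebras the dimension cannot be
lowered (Proposition 2.2). Among all complex nilpotent Lie algebras it is
within one of the minimum, by the result of Ooms.

\medskip
In section 4 we turn to the free two-step nilpotent Lie algebra $N_r$ on $r$
generators. Put $q=\lceil r/2\rceil$. Then every complete family $(F_i)$ of
$N_r$ satisfies
$$\sum_i(\deg F_i-1)\ \geq\ \frac{q(q-1)}2,\qquad\qquad
\max_i\deg F_i\ \geq\ \frac{q+1}2,$$
and the first bound is attained (Theorem 4.1). So the degree required grows
linearly with the number of generators. Milovanov's assertion holds for $N_r$
exactly when $r\leq4$ (Corollary 4.2).

\medskip
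The method comes from [EO]. There a CP is treated as one subspace which is
maximal isotropic for all regular $f\in L^*$. Such subspaces form a projective
variety, and Borel's fixed point theorem provides an invariant one
[EO, Theorem 4.1]. The differentials of a complete family span a maximal
isotropic subspace which moves polynomially with $f$. After a bound is placed
on the degree of their Pl\"ucker coordinates, these moving subspaces are again
parametrized by a projective variety, and the same argument applies
(Proposition 1.3). For $N_r$ the only invariant one is Vergne's polarization,
whose degree can be computed. In dimension nine we rule out the moving
subspaces of low degree directly.

\sect{1. PRELIMINARIES AND ISOTROPIC FIELDS}

We view $F\in S(L)$ as a function on $L^*$, so that $dF(f)\in L$. With
$B_f(x,y)=f([x,y])$, the Poisson bracket is
$$\{F,G\}(f)=B_f(dF(f),dG(f)).$$
The element $f$ is regular if $B_f$ has the largest possible rank. The maximal
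isotropic subspaces for $B_f$ then have dimension $c(L)$.

\stm{DEFINITION 1.1} Let $(F_i)$ run through the complete families of $L$. We
put
$$\delta(L)=\min\ \max_i\deg F_i,\qquad\qquad
\varepsilon(L)=\min\ \sum_i(\deg F_i-1).$$
Thus $L$ has a CP if and only if $\varepsilon(L)=0$. Milovanov's conjecture
says that $\delta(L)\leq2$ for solvable $L$.

\bigskip
Let $V$ be a vector space of dimension $r$ and $E\subset\bigwedge^2V^*$ a
linear space of alternating forms. Let $2\rho$ be the largest rank occurring in
$E$ and put $q=r-\rho$. This is the dimension of a maximal isotropic subspace
for a general $\omega\in E$. Polynomial maps need not be homogeneous.

\stm{DEFINITION 1.2}
\begin{itemize}
\item[(1)] Two polynomial maps $b,b':E\to V$ are {\it orthogonal} if
$\omega(b(\omega),b'(\omega))=0$ for all $\omega\in E$.
\item[(2)] A {\it frame} consists of pairwise orthogonal polynomial maps
$a_1,\ldots,a_q:E\to V$ whose values at some point are linearly independent.
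It is {\it linear} if all $a_i$ have degree at most one.
\item[(3)] An {\it isotropic field} is a nonzero polynomial map
$\Omega:E\to\bigwedge^qV$ such that each nonzero value $\Omega(\omega)$ is
decomposable and represents a subspace isotropic for $\omega$.
\end{itemize}
A frame gives the isotropic field $a_1\wedge\ldots\wedge a_q$.

Contraction with $\omega$ annihilates a nonzero product
$v_1\wedge\ldots\wedge v_q$ if and only if all $\omega(v_i,v_j)$ vanish. So
condition (3) means that $\Omega(\omega)$ satisfies the Pl\"ucker relations
and $\iota_\omega\Omega(\omega)=0$, identically in $\omega$. In particular,
(3) is preserved on dividing $\Omega$ by a common factor of its coordinates.

\stm{PROPOSITION 1.3} Let $B\subset GL(V)$ be a closed connected solvable
subgroup which stabilizes $E$. If there is an isotropic field of degree at most
$D$, then there is one of degree at most $D$ which is an eigenvector for $B$.

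\pf The polynomial maps $E\to\bigwedge^qV$ of degree at most $D$ form a
finite-dimensional $B$-module $W$, with
$(g\Omega)(\omega)=g(\Omega(g^{-1}\omega))$. The identities above are
homogeneous equations on the coefficients of $\Omega$. Hence the isotropic
fields define a nonempty closed $B$-stable subset of $\mathbb P(W)$. It has a
fixed point by [B, Theorem 10.4]. \hfill$\square$

\bigskip
For $D=0$ this is the argument of [EO, Theorem 4.1]. Next we record two
elementary facts. A nonzero vector with coordinates in a polynomial ring $S$
is {\it primitive} if these coordinates have no nonconstant common factor. If
$\Omega$ is primitive and $\varphi$ is a rational function such that
$\varphi\Omega$ is polynomial, then $\varphi\in S$.

\stm{LEMMA 1.4} Let $b_1,\ldots,b_q\in S\otimes V$ be independent and write
$b_1\wedge\ldots\wedge b_q=h\Omega$ with $\Omega$ primitive. If
$v\in S\otimes V$ equals $\sum\varphi_ib_i$ with rational functions
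$\varphi_i$, then $h\varphi_i\in S$ for all $i$.

\pf Replacing $b_i$ by $v$ in the exterior product shows that
$\varphi_ih\Omega$ is polynomial. \hfill$\square$

\stm{LEMMA 1.5} Let $b,b':E\to V$ be orthogonal and let $p\in E$. If $b(p)$
and $b'(p)$ lie in the radical of $p$, then $\eta(b(p),b'(p))=0$ for all
$\eta\in E$.

\pf Differentiate $\omega(b(\omega),b'(\omega))=0$ at $p$ in the direction
$\eta$. The two terms containing a derivative of $b$ or $b'$ vanish by
hypothesis. \hfill$\square$

\bigskip
Now let $L$ be two-step nilpotent, i.e. $0\neq[L,L]\subset Z$, where $Z$ is
the center. We attach to $L$ the space $V=L/Z$ and the space $E$ of forms
induced on $V$ by the $B_f$. Then $E\cong[L,L]^*$ and
$$c(L)=\dim L-\rho=\dim Z+q.$$

\stm{PROPOSITION 1.6} Let $L$ be two-step nilpotent.
\begin{itemize}
\item[(1)] Every complete family has $q$ members $F_1,\ldots,F_q$ for which
there is a frame with $\deg a_i\leq\deg F_i-1$.
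\item[(2)] Every frame yields a complete family, consisting of a basis of $Z$
and of $q$ polynomials of degrees $\deg a_i+1$.
\end{itemize}
In particular, $\delta(L)\leq2$ if and only if $E$ has a linear frame.

\pf (1) Choose a regular $f_0$ at which the differentials of the family are
independent. They span a maximal isotropic subspace of $L$, which contains
$Z$. So $q$ of them, say $dF_1(f_0),\ldots,dF_q(f_0)$, are independent modulo
$Z$. Let $\sigma:E\to L^*$ be an affine section of $f\mapsto B_f$ passing
through $f_0$. Take $a_i(\omega)=dF_i(\sigma(\omega))+Z$.

(2) Lift a basis of $V$ to $x_1,\ldots,x_r\in L$. The coordinates $a_{ij}$ of
$a_i$ belong to $k[E]=S([L,L])$, so they are Poisson central. Put
$F_i=\sum_ja_{ij}x_j$. Then $dF_i(f)+Z=a_i(B_f)$. Hence the $F_i$ commute, and
together with a basis of $Z$ they have independent differentials at some
point. \hfill$\square$

\sect{2. QUADRATIC FAMILIES IN LOW DIMENSION}

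Fix a basis $x_1,\ldots,x_r$ of $V$. For a set $I$ of indices of even size,
let $\Pf_I(\omega)$ be the Pfaffian of $(\omega(x_i,x_j))_{i,j\in I}$, with
$\Pf_\emptyset=1$. For $I=\{i_0<\ldots<i_{2m}\}$ put
$$\kappa_I(\omega)=\sum_{l=0}^{2m}(-1)^l\,
\Pf_{I\setminus\{i_l\}}(\omega)\,x_{i_l}.$$
This map is homogeneous of degree $m$. Expansion of a Pfaffian along a row
gives
$$\omega(\kappa_I(\omega),x_j)=\begin{cases}0&\text{if }j\in I,\\
\pm\Pf_{I\cup\{j\}}(\omega)&\text{if }j\notin I.\end{cases}\eqno(\ast)$$
We abbreviate $P_j=\Pf_{\{1,\ldots,2j\}}$ and
$\kappa_j=\kappa_{\{1,\ldots,2j-1\}}$. The coefficient of $x_{2j-1}$ in
$\kappa_j$ is $P_{j-1}$. The following is Vergne's construction [V], made
explicit for two-step algebras.

\stm{PROPOSITION 2.1} Let $L$ be two-step nilpotent and $r=\dim L/Z$. Then
$$\delta(L)\leq\min(\lceil r/2\rceil,\ \rho+1).$$

\pf Some principal Pfaffian of order $2\rho$ is nonzero on $E$. By expanding
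it repeatedly, we can order the basis so that none of $P_1,\ldots,P_\rho$
vanishes identically on $E$. Consider the $q$ maps
$$\kappa_1,\ldots,\kappa_\rho\qquad\text{and}\qquad
\kappa_{\{1,\ldots,2\rho,j\}},\quad 2\rho<j\leq r.$$
They are pairwise orthogonal by $(\ast)$, since all Pfaffians of order
$2\rho+2$ vanish on $E$. They are independent because their last nonzero
coordinates occupy different positions. Their degrees exceed neither $\rho$
nor $(r-1)/2$. Now apply Proposition 1.6. \hfill$\square$

\stm{PROPOSITION 2.2} Every two-step nilpotent Lie algebra $L$ of dimension at
most eight satisfies $\delta(L)\leq2$.

\pf Proposition 2.1 covers the cases $r\leq4$ and $\rho=1$. Suppose
$\dim E\leq2$. A pencil of alternating forms is a direct sum of Jordan and
Kronecker blocks [T]. A Jordan block has size and generic rank $2j$, and has a
common isotropic subspace of dimension $j$. A Kronecker block has size $2j+1$,
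generic rank $2j$, and a common isotropic subspace of dimension $j+1$. So
there is a constant frame.

Since $r+\dim E\leq8$, we are left with $r=5$, $\dim E=3$, $\rho=2$ and $q=3$.
We claim that there are $0\neq p\in E$, a three-dimensional subspace
$U\subset V$ and $0\neq x\in U$ such that
$$p(x,V)=0,\qquad p(U,U)=0,\qquad \eta(x,U)=0\ \text{ for all }\eta\in E.$$
These are closed conditions on a product of Grassmannians. Hence the spaces
$E$ satisfying the claim form a closed set, and we may prove it for general
$E$. The forms of rank at most two have codimension three, so we may assume
that $\kappa=\kappa_3$ has no zero on $E\setminus\{0\}$.

Let $D_p:E\to V$ be the differential of $\kappa$ at $p$. Euler's formula and
differentiation of $(\ast)$ give
$$D_pp=2\kappa(p),\qquad \eta(\kappa(p),v)=-p(D_p\eta,v).$$
The alternating form $(\eta,\eta')\mapsto p(D_p\eta,D_p\eta')$ on $E$ is cubic
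in $p$ and has $p$ in its radical. It therefore equals
$Q(p)\det(p,\eta,\eta')$ for a quadratic form $Q$. Choose $p\neq0$ with
$Q(p)=0$. Then $D_pE$ is isotropic for $p$. Take for $U$ a maximal isotropic
subspace containing it, and $x=\kappa(p)$. This proves the claim.

We return to the given $E$. Choose a basis $x,u_1,u_2$ of $U$ and complete it
by $v,v'$ to a basis of $V$. Put $\ell(\omega)=\omega(u_1,u_2)$. If $\ell=0$,
then $x,u_1,u_2$ is a constant frame. Otherwise the ideal of the line $kp$ is
generated by $\ell$ and a second linear form $g$. The linear map
$$y(\omega)=\omega(x,v')v-\omega(x,v)v'$$
is orthogonal to $x$. It is nonzero because the forms of $E$ have no common
radical on $L/Z$. Since $y(p)=0$, we can write $\omega(y,u_i)=\ell n_i+gm_i$
with linear forms $n_i,m_i$. Then $y'=y-n_2u_1+n_1u_2$ satisfies
$\omega(y',u_i)=gm_i$. Consequently
$$x,\qquad y',\qquad m_2u_1-m_1u_2$$
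is a linear frame, the last map being replaced by $u_1$ if $m_1=m_2=0$.
\hfill$\square$

\sect{3. A LIE ALGEBRA WITHOUT QUADRATIC FAMILIES}

In this section indices of $x$ and $z$ are taken modulo 5.

\stm{THEOREM 3.1} Let $L$ be the nine-dimensional Lie algebra with basis
$x_0,\ldots,x_4$, $z_1,\ldots,z_4$, in which the $z_i$ are central and
$$[x_i,x_{i+1}]=z_i,\qquad[x_i,x_{i+2}]=0,\qquad\text{where }
z_0=-(z_1+z_2+z_3+z_4).$$
Then $\delta(L)=3$. In particular, Milovanov's conjecture is false.

\stm{REMARK 3.2} An abelian direct factor changes neither $V$ nor $E$. So
Proposition 1.6 gives counterexamples in every dimension $n\geq9$. They are
defined over $\mathbb Q$, and a complete family stays complete under extension
of scalars. Hence they are counterexamples over every field of characteristic
zero, including $\mathbb R$.

\bigskip
Let $V=\langle x_0,\ldots,x_4\rangle$. The space $E$ has dimension four and
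coordinates $z_i=\omega(x_i,x_{i+1})$ with $\sum z_i=0$. The vector of signed
Pfaffians of order four is
$$\kappa=z_1z_3\,x_0+z_2z_4\,x_1+z_3z_0\,x_2+z_4z_1\,x_3+z_0z_2\,x_4.$$
It spans the radical of a general $\omega\in E$. We shall need an extra
variable $s$, and we put $S=k[E][s]$ with the usual grading.

\stm{LEMMA 3.3}
\begin{itemize}
\item[(1)] The five coordinates of $\kappa$ are linearly independent over $k$.
\item[(2)] Up to a scalar and a cyclic shift, the only nonzero point of $E$ at
which $\kappa$ vanishes is $(z_0,\ldots,z_4)=(1,-1,0,0,0)$.
\item[(3)] If $\alpha\in S_1\otimes V^*$ and $\alpha(\kappa)=0$, then
$\alpha=\omega(x,\cdot)$ for some $x\in V$.
\end{itemize}

\pf (1) Suppose $\sum c_iz_iz_{i+2}=\ell\sum z_i$ in five independent
variables. The coefficients of the squares show that $\ell=0$.

(2) At a zero of $\kappa$, any two nonzero coordinates have adjacent indices.
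So there are at most two of them, and their sum is zero.

(3) By (2), the coordinates of $\kappa$ generate an ideal of height three in
$S$. We use the theorem of Buchsbaum and Eisenbud [BE, Theorem 2.1]: if the
submaximal Pfaffians of an alternating matrix of odd size with linear entries
generate an ideal of height three, then the rows of the matrix generate all
relations among the signed Pfaffians. For a relation of degree one the
coefficients are constants. \hfill$\square$

\bigskip
By (1) the forms of $E$ have no common radical. So the center of $L$ is
spanned by the $z_i$, and $V$ and $E$ are the spaces attached to $L$ in
section 1. We have $q=3$ and $c(L)=7$. The obstruction to a quadratic family
is the following.

\stm{LEMMA 3.4} Suppose $\kappa=\sum\varphi_ib_i$, where the $b_i:E\to V$ are
pairwise orthogonal polynomial maps and $\varphi_i\in k[E]$. Then the
$\varphi_i$ have no common zero in $E\setminus\{0\}$.

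\pf At a common zero $p\neq0$ we have $\kappa(p)=0$. So we may assume that $p$
is a nonzero multiple of $(1,-1,0,0,0)$. Up to a scalar, the differential of
$\kappa$ at $p$ is
$$dz_3\,(x_2-x_0)-dz_4\,x_3+dz_2\,x_4.$$
Its image contains $x_3$ and $x_4$, because $z_2,z_3,z_4$ are independent on
$E$. The differential also equals $\sum d\varphi_i(p)\,b_i(p)$. Hence there
are linear combinations $b,b'$ of the $b_i$, with constant coefficients, such
that $b(p)=x_3$ and $b'(p)=x_4$. Both vectors lie in the radical of $p$.
Lemma 1.5 then says that $z_3=0$ on $E$, which is false. \hfill$\square$

\bigskip\noindent{\it Proof of the theorem.}\hspace{0.3cm}
Proposition 2.1 gives $\delta(L)\leq3$. Suppose that $E$ has a linear frame.
Homogenizing with $s$, we obtain independent, pairwise orthogonal elements
$a_1,a_2,a_3\in S_1\otimes V$. Let $\Lambda$ be their span over the quotient
field of $S$. The generic form $\omega$ has rank four, so $\Lambda$ is maximal
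isotropic. Thus $\Lambda^\perp=\Lambda$ and $\kappa\in\Lambda$. By
Lemma 3.3(1),
$$\text{no nonzero element of $V^*$ vanishes on $\Lambda$.}\eqno(\bullet)$$
Write $a_1\wedge a_2\wedge a_3=h\Omega$, where $\Omega$ is primitive and both
factors are homogeneous.

\medskip
(a) {\it If $b_1,b_2,b_3$ is a basis of $\Lambda$ consisting of homogeneous
elements of $S\otimes V$ of degree at most one, then $b_1\wedge b_2\wedge b_3$
is not primitive.}

Otherwise Lemma 1.4 gives $\kappa=\sum\varphi_ib_i$, where $\varphi_i\in S$ is
homogeneous of degree $2-\deg b_i>0$. Put $s=0$. Three forms of positive degree
on the four-dimensional space $E$ have a nontrivial common zero. This
contradicts Lemma 3.4.

\medskip
(b) {\it $\Omega$ has degree two and $h$ has degree one.}

By (a), $\deg\Omega\leq2$, and degree zero is excluded by $(\bullet)$. Suppose
the degree is one. Then the values of $\Omega$ form a linear space of
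decomposable trivectors. Any two of the corresponding three-dimensional
subspaces meet at least in a plane. So either all of them lie in one
hyperplane of $V$, or all of them contain one plane $\langle x,y\rangle$. The
first case contradicts $(\bullet)$. In the second, $\Omega=x\wedge y\wedge b$
with $b\in S_1\otimes V$, which contradicts (a).

\medskip
(c) {\it $\Lambda\cap V=0$, and no nonzero $\alpha\in S_1\otimes V^*$ vanishes
on $\Lambda$.}

A nonzero $x\in\Lambda\cap V$ forms a basis of $\Lambda$ with two of the
$a_i$. The exterior product of this basis is a multiple of $\Omega$ of degree
two. It is then primitive by (b), contrary to (a). If $\alpha$ vanishes on
$\Lambda$, then $\alpha=\omega(x,\cdot)$ by Lemma 3.3(3). Here
$x\in\Lambda^\perp\cap V=0$, so $\alpha=0$.

\medskip
We now reduce modulo $h$. The matrix with columns $a_1,a_2,a_3$ has rank less
than three over the polynomial ring $S/(h)$. If its rank were at most one,
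$h^2$ would divide all its minors of order three, contrary to the primitivity
of $\Omega$. So the rank is two, and the kernel is generated by a primitive
homogeneous vector. Lift this vector to a homogeneous $w=(w_1,w_2,w_3)\in S^3$.
From $\sum w_ia_i\equiv0$ we get
$$(a_2\wedge a_3,\ a_3\wedge a_1,\ a_1\wedge a_2)\equiv
(w_1\beta,\ w_2\beta,\ w_3\beta)\pmod h,$$
where $\beta$ is a nonzero bivector representing the column space. It is
polynomial because $w$ is primitive modulo $h$. Hence $\deg w+\deg\beta=2$,
and three cases arise.

\medskip
(i) $\deg w=0$. Then $\sum w_ia_i=hx$ with $0\neq x\in V$. This
contradicts (c).

\medskip
(ii) $\deg w=2$. Then $\beta$ is constant and represents a plane $U\subset V$.
Modulo $U$ we have $a_i=hy_i$ with $y_i\in V/U$. By $(\bullet)$ the $y_i$ form
a basis of $V/U$. Let $\xi_1,\xi_2,\xi_3\in V^*$ be the dual basis, and choose
$\xi\in V^*$ which does not vanish on $U$. Then
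$$\alpha=h\xi-\sum_{i=1}^3\xi(a_i)\,\xi_i$$
is nonzero and vanishes on each $a_j$. This again contradicts (c).

\medskip
(iii) $\deg w=1$. Write $\sum_{i\leq3}w_ia_i=ha_4$, so that
$a_4\in\Lambda\cap(S_1\otimes V)$, and put $w_4=-h$. By Lemma 1.4,
$h\kappa=\sum_{i\leq3}Q_ia_i$ with $Q_i\in S_2$. Modulo $h$ the vector $(Q_i)$
lies in the kernel generated by $w$. So $Q_i=\ell_4w_i+h\ell_i$ for some
$\ell_1,\ldots,\ell_4\in S_1$. Therefore
$$\sum_{i=1}^4w_ia_i=0,\qquad\qquad\kappa=\sum_{i=1}^4\ell_ia_i.
\eqno(\ast\ast)$$
As $w$ is primitive modulo $h$, the span of $w_1,\ldots,w_4$ has dimension
$m=3$ or $m=4$. Apply a matrix in $GL_4(k)$ to the $w_i$ and the $\ell_i$, and
the contragredient matrix to the $a_i$. This preserves $(\ast\ast)$, and lets
us assume that $w_1,\ldots,w_m$ are independent and that $w_4=0$ if $m=3$. The
relations among independent linear forms are generated by the Koszul
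relations. Hence
$$a_i=\sum_{j=1}^mw_jv_{ij}\quad(1\leq i\leq m),\qquad v_{ij}=-v_{ji}\in V.$$

Suppose $m=3$. There are independent $\xi,\xi'\in V^*$ which vanish on
$v_{12},v_{13},v_{23}$, and hence on $a_1,a_2,a_3$. By $(\bullet)$ we have
$\xi(a_4)\neq0$. So $\xi(a_4)\xi'-\xi'(a_4)\xi$ is nonzero and vanishes on
$\Lambda$, contrary to (c).

Thus $m=4$. Define $v:\bigwedge^2k^4\to V$ by $v(e_i\wedge e_j)=v_{ij}$. This
map is onto by $(\bullet)$. We show that the $w_i$ remain independent when
$s=0$. Let $p\in E$ satisfy $w_i(p,0)=0$ for all $i$. Then the $a_i$ are
unchanged by the substitution $\omega\mapsto\omega+p$, so their orthogonality
implies that $p(a_i,a_j)=0$ identically. Consider the multilinear form
$$T(u_1,u_2,u_3,u_4)=p\big(v(u_1\wedge u_2),\,v(u_3\wedge u_4)\big)$$
on $k^4$. Since $(w_1,\ldots,w_4)$ takes every value in $k^4$, the form $T$
vanishes when $u_2=u_4$. It also vanishes when $u_1=u_2$ or $u_3=u_4$, so it
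is alternating in all four arguments. Exchanging the two pairs is an even
permutation, yet it changes the sign of $T$ because $p$ is alternating. Hence
$T=0$ and $p=0$.

So the $w_i$ restrict to a basis of $E^*$. As $k$ is algebraically closed,
there is a $\tau\in k$ for which the four forms $\ell_i-\tau w_i$, with $s=0$,
have a common zero in $E\setminus\{0\}$. But $(\ast\ast)$ gives
$\kappa=\sum(\ell_i-\tau w_i)a_i$, in contradiction with Lemma 3.4.

\medskip
All cases are impossible. Hence $E$ has no linear frame, and $\delta(L)=3$ by
Proposition 1.6. \hfill$\square$

\sect{4. FREE TWO-STEP NILPOTENT LIE ALGEBRAS}

Let $\dim V=r\geq2$ and $N_r=V\oplus\bigwedge^2V$, with $[x,y]=x\wedge y$ and
$\bigwedge^2V$ central. Here $E=\bigwedge^2V^*$ and $q=\lceil r/2\rceil$. It
was observed in [EO, Examples 3.1(ii)] that $N_r$ has no CP for even $r\geq4$.
The next theorem measures this failure. We use the notation of section 2.

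\stm{THEOREM 4.1}
\begin{itemize}
\item[(1)] Every isotropic field on $\bigwedge^2V^*$ has degree at least
$q(q-1)/2$.
\item[(2)] $\varepsilon(N_r)=q(q-1)/2$.
\item[(3)] $(q+1)/2\leq\delta(N_r)\leq q$.
\end{itemize}
In particular, $\delta$ is unbounded on two-step nilpotent Lie algebras.

\pf (1) The isotropic field $K=\kappa_1\wedge\ldots\wedge\kappa_q$ is
homogeneous of degree $q(q-1)/2$. We first show that it is primitive. Its
coefficient of $x_1\wedge x_3\wedge\ldots\wedge x_{2q-1}$ is
$P_1\cdots P_{q-1}$, and generic Pfaffians are irreducible. So for each $j$
with $1\leq j\leq q-1$ it suffices to find a form $\omega$ such that
$P_j(\omega)=0$ and $K(\omega)\neq0$.

Start from the pairs $(1,2),(3,4),\ldots$ and replace $(2j-1,2j)$,
$(2j+1,2j+2)$ by $(2j-1,2j+1)$, $(2j,2j+2)$. Let $\omega$ be the sum of the
$x_a^*\wedge x_b^*$ over the resulting pairs $(a,b)$ with $b\leq r$. Then
$$P_j(\omega)=0,\qquad\kappa_{j+1}(\omega)=\pm x_{2j},\qquad
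\kappa_l(\omega)=\pm x_{2l-1}\quad(l\neq j+1).$$
Hence $K(\omega)\neq0$, and $K$ is primitive.

Now suppose there is an isotropic field of degree $D$. Let $B$ be the
stabilizer of the flag $V_i=\langle x_1,\ldots,x_i\rangle$. By Proposition 1.3
there is an isotropic field $\Omega$ of degree at most $D$ which is an
eigenvector for $B$. Take $\omega$ of maximal rank with $\Omega(\omega)\neq0$
and $K(\omega)\neq0$. Let $\Lambda\subset V$ be the maximal isotropic subspace
represented by $\Omega(\omega)$. Every element of $B$ which fixes $\omega$
stabilizes $\Lambda$.

Put $u=\kappa_j(\omega)$, where $1\leq j\leq q$, and consider the transvection
$$t(v)=v+\omega(u,v)u.$$
It fixes $\omega$. It also belongs to $B$, because $u$ lies in $V_{2j-1}$ and
is orthogonal to $V_{2j-1}$. Therefore $\omega(u,v)u\in\Lambda$ for all
$v\in\Lambda$. Pairing with $v$ gives $\omega(u,v)^2=0$. So
$u\in\Lambda^\perp=\Lambda$.

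It follows that $\Lambda$ is spanned by
$\kappa_1(\omega),\ldots,\kappa_q(\omega)$. This holds on a dense open set, so
$\Omega=\varphi K$ for a rational function $\varphi$. As $K$ is primitive,
$\varphi$ is a polynomial. Hence $D\geq\deg K$.

\medskip
(2), (3) Given a complete family, choose $F_1,\ldots,F_q$ and a frame as in
Proposition 1.6(1). By (1),
$$\sum_{i=1}^q(\deg F_i-1)\ \geq\ \deg(a_1\wedge\ldots\wedge a_q)\ \geq\
\frac{q(q-1)}2.$$
This gives both lower bounds. The frame $\kappa_1,\ldots,\kappa_q$ yields a
complete family consisting of a basis of the center and polynomials of degrees
$1,2,\ldots,q$. This gives both upper bounds. \hfill$\square$

\stm{COROLLARY 4.2} The Lie algebra $N_r$ has a complete family of degree at
most two if and only if $r\leq4$.

\pf Theorem 4.1 decides the cases $r\leq4$ and $r\geq7$.

Let $r=5$ and suppose there is a linear frame. Its values are independent at
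some form $p$ of rank four. All such forms are conjugate under $GL(V)$, so $p$
lies in a conjugate of the four-dimensional space of section 3. The frame
restricts to a linear frame on that conjugate, contrary to Theorem 3.1.

Let $r=6$ and suppose $a_1,a_2,a_3$ is a linear frame. The irreducible cubic
$P_3$ does not divide $a_1\wedge a_2\wedge a_3$, since the quotient would be
an isotropic field of degree zero. So the $a_i(p)$ are independent for some
$p$ of rank four. By Lemma 1.5 their span does not contain the two-dimensional
radical of $p$. Choose $x$ in this radical and outside the span. Restrict the
$a_i$ to $\bigwedge^2(V/kx)^*$ and reduce their values modulo $x$. The result
is a linear frame for $r=5$, which we have just excluded. \hfill$\square$

\stm{REMARK 4.3}
\begin{itemize}
\item[(a)] $N_r$ is the nilradical of the parabolic subalgebra of
$\mathfrak{so}(2r+1)$ with Levi factor $\mathfrak{gl}(r)$. Thus $\delta$ is
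unbounded on nilradicals of parabolic subalgebras in type $B$. In types $A$
and $C$ all such nilradicals have a CP [EO, Theorem 6.2].
\item[(b)] We have not determined the exact value of $\delta(N_r)$ for
$r\geq7$. Nor have we decided whether there is a nilpotent counterexample of
dimension eight. By Proposition 2.2 it would have class at least three.
\end{itemize}

\end{document}
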